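\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defs}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
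\numberwithin{equation}{section}

\title[Local regularity of stationary statistical solutions]{Local regularity of arbitrary stationary statistical solutions of the three-dimensional Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Foias, Rosa and Temam showed that Vishik-Fursikov stationary statistical solutions of the three-dimensional Navier-Stokes equations are carried by locally strong solutions. A version of their theorem is proved here for every stationary statistical solution in the sense of Foias and Prodi. Such a measure is a superposition of trajectories which, almost surely, agree on $(-\tau,\tau)$ with a strong solution up to an integrated square error $o(\tau^3)$. The error vanishes in the Vishik-Fursikov case. It follows that every stationary statistical solution is carried by the domain of the Stokes operator and obeys the Foias-Guillop\'e-Temam bound, and that it is carried by $H^{7/2}$ when the force is in $H^{3/2}$. Exact local regularity is extended to all accretive measures, which are shown to be precisely the Vishik-Fursikov stationary statistical solutions.
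\end{abstract}

\maketitle

\section{Introduction}

In \cite{frt}, Foias, Rosa and Temam proved that a Vishik-Fursikov stationary statistical solution of the three-dimensional Navier-Stokes equations is carried by a regular part $\Acal_\reg'$ of the weak global attractor. Through each point of this set there passes a solution which is strong for a short time in both directions. The purpose of this article is to establish local regularity without the Vishik-Fursikov hypothesis.

A stationary statistical solution in the sense of Foias and Prodi \cite{foias73,fmrt} is a probability measure on the phase space with finite mean enstrophy, subject to a Liouville equation and to an energy inequality in the mean. It is of Vishik-Fursikov type when it is the distribution, at a fixed time, of a translation-invariant ensemble of Leray-Hopf weak solutions. The time averages studied in \cite{foiastemam75} are of this type, but it is not known whether all stationary statistical solutions are. The larger class is the one that arises when mean quantities are bounded by means of the Liouville equation, as in the work of Rosa and Temam \cite{rosatemam}.

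The difficulty is that an energy inequality in the mean need not pass to individual trajectories, and weak-strong uniqueness is an open problem for solutions without an energy inequality. Leray's structure theorem \cite{leray}, the estimates of Foias, Guillop\'e and Temam \cite{fgt} and the theorem of \cite{frt} all rest on that uniqueness. The related result of Flandoli and Romito \cite{flandoliromito}, for random forces, rests on a local energy inequality. To our knowledge, no regularity beyond $H^1$, which is part of the definition, was available for a general stationary statistical solution.

We begin, in Section \ref{secprelim}, with the functional setting and the results we borrow. In Section \ref{secsss}, we write any stationary statistical solution as the projection of an invariant measure on solutions with finite dissipation (Theorem \ref{thmrep}). Section \ref{seccomp} provides a substitute for weak-strong uniqueness in this class (Proposition \ref{propws}). In its simplest form it says that, on a short time interval, the difference $w$ between such a solution and the strong solution with the same initial value satisfies
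\[ \int |w|_{L^2}^2\rd t\leq C\left(\int|\nabla w|_{L^2}^2\rd t\right)^3. \]
As a by-product, the times at which a solution with finite dissipation leaves $H^1$ form a set of Hausdorff dimension at most $7/12$ (Corollary \ref{cordim}).

The main results are in Section \ref{secreg}. We prove that almost every trajectory $u$ satisfies
\[ \inf\left\{\int_{-\tau}^{\tau}|u-v|_{L^2}^2\rd t;\ v\text{ is a strong solution on }(-\tau,\tau)\right\}=o(\tau^3), \]
as $\tau\to0$, and we estimate the distribution of the error (Theorem \ref{thmtraj}). For a Vishik-Fursikov measure the error is zero for small $\tau$, and one recovers the local regularity theorems of \cite{frt}, with the bound $O(\tau^{1/2})$ for the probability of a singularity in $(-\tau,\tau)$ replaced by $o(\tau^{1/2})$. In phase space, we find that every stationary statistical solution is carried by states in $H^2$ whose acceleration is continuous, lies in $H^{3/2}$ and satisfies the boundary condition. Moment bounds of the type given in \cite[Theorem 5.4]{frt}, and higher ones, hold for all these measures (Theorem \ref{thmphase}).

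Finally, in Section \ref{secaccr}, we prove the converse of the accretion theorem of \cite{frt}: every accretive measure is a Vishik-Fursikov stationary statistical solution (Theorem \ref{thmaccr}). Hence every accretive measure is carried by $\Acal_\reg'$.

These results fall short of the statement one would most like to have, namely that every stationary statistical solution is carried by $\Acal_\reg'$. We have neither proved nor disproved it. Nor do we settle Prodi's conjecture on regularity for all time, which motivated \cite{frt}.

Several of the ideas come from elsewhere. The representation by trajectories is an application of the superposition principle of Ambrosio and Trevisan \cite{at}. Estimating a difference of solutions in a negative norm is a classical device, and rates of separation between possibly distinct solutions were studied, in another setting, by Bradshaw and Phelps \cite{bp}. The passage from approximation at every scale to regularity at a point follows a scheme familiar from elliptic theory \cite{caffarelli}. For closed relations on compact spaces, the counterpart of Theorem \ref{thmaccr} is due to Miller and Akin \cite{millerakin}.

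\section{Preliminaries}
\label{secprelim}

\subsection{The functional setting}

We work in the setting of \cite{frt}; see also \cite{cf,fmrt}. The domain $\Omega\subset\RR^3$ is either a periodic box, with fields of zero average, or a smooth bounded domain, with the no-slip condition. The spaces $H$ and $V$ are the closures of the divergence-free test fields in $L^2$ and $H^1$, respectively. With $A$ the Stokes operator and $B$ the usual bilinear term, the equations read
\begin{equation}
\label{nse}
\frac{\rd u}{\rd t}=F(u),\qquad F(u)=f-\nu Au-B(u,u),
\end{equation}
where $f\in H$ does not depend on time. We choose units in which both $\nu$ and the first eigenvalue of $A$ equal one. The Grashof number is then $G=|f|_{L^2}$. We assume $G>0$, since otherwise the only stationary statistical solution is the Dirac measure at the origin. Constants $c,C>0$ depend only on the shape of $\Omega$, unless a subscript indicates otherwise.

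For $s\in\RR$, we let $V_s$ be the space in the Hilbert scale of $A$ with norm $|u|_s=|A^{s/2}u|_{L^2}$. Thus $V_{-1}=V'$, $V_0=H$, $V_1=V$ and $V_2=D(A)$. We write $|u|=|u|_0$ and $\|u\|=|u|_1$. For $K>0$, we denote by $Q_K$ the spectral projector of $A$ associated with the eigenvalues larger than $K^2$.

For $0\leq s\leq2$ we have $V_s\subset H^s$. The inequalities of H\"older and Sobolev, the antisymmetry of $\langle B(u,v),w\rangle$ in $(v,w)$, and Agmon's inequality
\begin{equation}
\label{agmon}
|u|_{L^\infty}\leq C\|u\|^{1/2}|Au|^{1/2}
\end{equation}
therefore give the standard estimates
\begin{align}
|B(u,u)|_{-1}&\leq |u|_{L^4}^2\leq C|u|_{3/4}^2, \label{B1}\\
|B(u,v)|_{j-3/2}+|B(v,u)|_{j-3/2}&\leq C\|u\|\,|v|_j,\qquad j=0,1, \label{B2}\\
|B(u,v)|+|B(v,u)|&\leq C\|u\|\,\|v\|^{1/2}|Av|^{1/2}. \label{B3}
\end{align}

We need one fact from the $L^p$ theory. The Leray projector is bounded in $L^4$, and the Stokes semigroup is bounded and analytic in $H\cap L^4$, with a generator whose domain is contained in $W^{2,4}$ (see \cite{giga} for the no-slip case). Hence
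\[ |e^{-tA}\phi|_{L^4}+t\,|e^{-tA}\phi|_{W^{2,4}}\leq C|\phi|_{L^4},\qquad t>0,\ \phi\in H\cap L^4. \]
By the Gagliardo-Nirenberg inequality,
\[ |\nabla e^{-tA}\phi|_{L^\infty}\leq Ct^{-7/8}|\phi|_{L^4},\qquad |\nabla e^{-tA}\phi|_{L^{12}}\leq Ct^{-3/4}|\phi|_{L^4}. \]
Since $V\subset L^6$ and $1/6+3/4+1/12=1$, we obtain by duality, for $u,v\in V$,
\begin{align}
|e^{-tA}B(u,u)|_{L^{4/3}}&\leq Ct^{-7/8}|u|^2, \label{S1}\\
|e^{-tA}(B(u,v)+B(v,u))|_{L^{4/3}}&\leq Ct^{-3/4}\|v\|\,|u|_{L^{4/3}}. \label{S2}
\end{align}

\subsection{Weak and strong solutions}

By \eqref{B1}, $F(u)$ is locally integrable in time with values in $V'$ whenever $u\in L^2_\loc(I;V)$. This allows the following definition, which involves no energy inequality.

\begin{defs}
A \emph{solution with finite dissipation} on an interval $I$ is a function $u\in L^2_\loc(I;V)\cap\Ccal(I;V')$ such that $u(t)=u(s)+\int_s^tF(u(r))\rd r$ in $V'$, for all $s,t\in I$.
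\end{defs}

Such a function is a \emph{Leray-Hopf solution} if it is weakly continuous in $H$ and
\begin{equation}
\label{energy}
|u(t)|^2+2\int_s^t\|u\|^2\rd r\leq|u(s)|^2+2\int_s^t(f,u)\rd r,\qquad\forall t\in I,\ t\geq s,
\end{equation}
for almost every $s\in I$, including the left end point of $I$ if it belongs to $I$. The admissible times $s$ are those at which $u$ is strongly continuous in $H$ from the right. For these times,
\begin{equation}
\label{decay}
|u(t)|^2\leq G^2+(|u(s)|^2-G^2)e^{-(t-s)}.
\end{equation}
A \emph{strong solution} is one which is continuous with values in $V$. Weak-strong uniqueness states that a Leray-Hopf solution which meets a strong solution at an admissible time coincides with it from then on.

The next lemma collects the smoothing properties we need. We include a proof because the powers of $t$ matter. The use of complex time goes back to \cite{foiastemam79}.

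\begin{lem}
\label{lemstrong}
There exists $\varepsilon_0\in(0,1)$ with the following property. Let $T>0$ and $v_0\in V$, and suppose that
\begin{equation}
\label{small}
T^{1/2}m\leq\varepsilon_0,\qquad\text{where } m=\|v_0\|^2+G^{2/3}.
\end{equation}
Then there is a strong solution $v$ on $[0,T]$ with $v(0)=v_0$, and
\begin{equation}
\label{strong1}
\sup_{[0,T]}\|v\|^2+\int_0^T|Av|^2\rd t\leq Cm.
\end{equation}
For $0<t\leq T$, $j\in\{0,1,2\}$ and $l\in\{0,1\}$,
\begin{equation}
\label{strong2}
|\partial_t^lv(t)|_j\leq Ct^{1/4-j/2-l},\qquad\text{provided } j+l\geq1.
\end{equation}
If $\tilde v_0$ also satisfies \eqref{small} and $\tilde v$ is the corresponding solution, then
\begin{equation}
\label{strong3}
|\partial_t^l(v-\tilde v)(t)|_j\leq Ct^{-3/8-j/2-l}|v_0-\tilde v_0|_{L^{4/3}}.
\end{equation}
\end{lem}

\begin{proof}
Complexify the spaces and consider the sectors
\[ S=\{|\arg z|<\pi/4,\ 0<|z|<2T\},\quad S'=\{|\arg z|<\pi/8,\ 0<|z|<3T/2\}. \]
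In $S$ we have $m\leq2|z|^{-1/2}$ and $|e^{-zA}\phi|_{s+r}\leq C|z|^{-r/2}|\phi|_s$, for $0\leq r\leq2$. Consider the equation
\begin{equation}
\label{mild}
v(z)=e^{-zA}v_0+(I-e^{-zA})A^{-1}f-\int_0^ze^{-(z-\zeta)A}B(v(\zeta),v(\zeta))\rd\zeta,
\end{equation}
the integral being taken along a segment. The first two terms are bounded in $V$ by $\|v_0\|+CT^{1/2}G\leq Cm^{1/2}$. By \eqref{B2}, the bilinear operator in the last term has norm at most $CT^{1/4}$ on the bounded holomorphic functions from $S$ into $V$. For small $\varepsilon_0$, the contraction principle yields a solution with $\|v\|\leq Cm^{1/2}$ in $S$. Its restriction to $[0,T]$ is a strong solution. The enstrophy inequality $\frac{\rd}{\rd t}\|v\|^2+|Av|^2\leq C(G^2+\|v\|^6)$ completes the proof of \eqref{strong1}.

From \eqref{mild} we also get
\[ |v(z)-v_0|\leq C(|z|^{1/2}m^{1/2}+|z|G+|z|^{3/4}m)\leq C|z|^{1/4}. \]
Cauchy's formula then gives $|v'(z)|_j\leq C|z|^{-3/4-j/2}$ in $S'$, for $j=0,1$. The identity $Av=f-v'-B(v,v)$ shows first that $v(z)\in V_{3/2}$, hence that $B(v,v)\in H$, and then that $v(z)\in D(A)$. By \eqref{B3},
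\[ |Av|\leq2G+2|v'|+Cm^{3/2}\leq C|z|^{-3/4}\quad\text{in }S'. \]
Thus $Av$ is holomorphic in $S'$ with values in $H$. One more application of Cauchy's formula bounds $|Av'|$ and proves \eqref{strong2}.

Let $d=v-\tilde v$ and $\delta=|v_0-\tilde v_0|_{L^{4/3}}$. Since $V_{3/4}\subset L^4$, we have $|d(0)|_{-3/4}\leq C\delta$. By \eqref{mild} and \eqref{B2}, for $j=0,1$,
\[ |d(z)|_j\leq C\delta|z|^{-3/8-j/2}+C\varepsilon_0^{1/2}T^{-1/4}\int_0^z|z-\zeta|^{-3/4}|d(\zeta)|_j\,|\mathrm{d}\zeta|. \]
Multiply by $|z|^{3/8+j/2}$ and take the supremum over $S$. As $3/8+j/2<1$, the integral term is absorbed for small $\varepsilon_0$, and we find $|d(z)|_j\leq C\delta|z|^{-3/8-j/2}$. Cauchy's formula gives the corresponding bounds for $d'$ in $S'$. Finally, $Ad=-d'-B(v,d)-B(d,\tilde v)$, so that \eqref{B3} yields
\[ |Ad|\leq2|d'|+CT^{-1/2}\|d\|\leq C\delta|z|^{-11/8}\quad\text{in }S'. \]
Cauchy's formula bounds $|Ad'|$, and \eqref{strong3} follows.
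\end{proof}

\subsection{Trajectory spaces and the weak global attractor}

We write $\Pi_tu=u(t)$ and $\sigma_tu=u(\cdot+t)$. We denote by $\Xcal$ the set of solutions with finite dissipation on $\RR$, with the $\sigma$-algebra generated by the maps $\Pi_t$.

As in \cite{frt}, $\Wcal\subset\Xcal$ is the set of Leray-Hopf solutions on $\RR$ which are bounded in $H$, and $\Acal_\rw=\Pi_0\Wcal$ is the weak global attractor. We set
\[ \Wcal_{\reg,\tau}'=\{u\in\Wcal;\ u\text{ is strong on }(-\tau,\tau)\},\qquad\Acal_\reg'=\bigcup_{\tau>0}\Pi_0\Wcal_{\reg,\tau}'. \]
We also use the sets
\[ \Rcal_\tau=\{v(0);\ v\text{ is a strong solution on }(-\tau,\tau)\}. \]

Let $B_H(R)$ be the closed ball of radius $R$ in $H$. Let $\Ucal^\sharp$ be the set of weakly continuous functions from $[0,\infty)$ into $B_H(G)$ which are Leray-Hopf solutions on $(0,\infty)$, with the topology of locally uniform weak convergence. Those which are Leray-Hopf solutions on $[0,\infty)$ form a subset $\Ucal$. We use the following facts from \cite[Section 2]{frt}. The space $\Ucal^\sharp$ is compact and metrizable, $\Ucal$ is a Borel subset, and $(t,u)\mapsto\sigma_tu$ is continuous from $[0,\infty)\times\Ucal^\sharp$ into $\Ucal^\sharp$. Moreover, Leray-Hopf solutions on $[a,b]$ and $[b,c]$ which agree at $b$ paste together into a Leray-Hopf solution on $[a,c]$.

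\subsection{Two results from measure theory}

The first is the superposition principle, which we state only for stationary measures. The space $\RR^\NN$ has the product topology.

\begin{thm}[{\cite[Theorem 7.1]{at}}]
\label{thmat}
Let $\mu$ be a Borel probability measure on $\RR^\NN$ and let $b_i$, $i\in\NN$, be $\mu$-integrable Borel functions. Suppose that $\int\sum_ib_i\,\partial_i\phi\rd\mu=0$ for every $C^1$ function $\phi$ of finitely many coordinates which is bounded together with its gradient. Then, for every compact interval $I$, there is a Borel probability measure on $\Ccal(I;\RR^\NN)$ whose projection at each time is $\mu$ and which is carried by curves satisfying $u_i(t)-u_i(s)=\int_s^tb_i(u(r))\rd r$, for all $i\in\NN$ and $s,t\in I$.
\end{thm}

\begin{thm}[{\cite[Theorem 11]{strassen}}]
\label{thmstrassen}
Let $\mu_1,\mu_2$ be Borel probability measures on Polish spaces $X_1,X_2$, and let $\Gamma\subset X_1\times X_2$ be closed. Suppose that, for every open set $O\subset X_1$,
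\[ \mu_1(O)\leq\mu_2(\{y;\ (x,y)\in\Gamma\text{ for some }x\in O\}). \]
Then $\Gamma$ carries a probability measure with marginals $\mu_1$ and $\mu_2$.
\end{thm}

\section{Stationary statistical solutions}
\label{secsss}

\subsection{The two notions}

A cylindrical test function is a function $\Phi(u)=\phi((u,g_1),\ldots,(u,g_k))$, with $\phi\in C^1_{\mathrm c}(\RR^k)$ and $g_1,\ldots,g_k\in V$. We use \cite[Definition 4.1]{frt}.

\begin{defs}
\label{defsss}
A \emph{stationary statistical solution} is a Borel probability measure $\mu$ on $H$ such that
\begin{itemize}
\item[(i)] $\Ecal:=\int\|u\|^2\rd\mu(u)<\infty$;
\item[(ii)] $\int\langle F(u),\Phi'(u)\rangle\rd\mu(u)=0$, for all cylindrical test functions $\Phi$;
\item[(iii)] $\int\psi'(|u|^2)(\|u\|^2-(f,u))\rd\mu(u)\leq0$, for all nonnegative increasing $\psi\in C^1([0,\infty))$ with $\psi'$ bounded.
\end{itemize}
\end{defs}

Taking $\psi(r)=r$ in (iii), we see that
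\begin{equation}
\label{meanenstrophy}
\Ecal\leq G^2.
\end{equation}

The \emph{Vishik-Fursikov stationary statistical solutions} are the measures $\Pi_0\rho$, where $\rho$ is a translation-invariant Borel probability measure on $\Wcal$. Equivalently, they are the measures $\Pi_0\rho$, where $\rho$ is a Borel probability measure on $\Ucal^\sharp$ invariant under $\{\sigma_t\}_{t\geq0}$. Both descriptions agree with \cite[Definition 4.3]{frt}, by \cite[Theorems 5.1 and 5.2]{frt}. Indeed, the conditions on the mean energy in the definition of a Vishik-Fursikov measure are automatic when the solutions are uniformly bounded and $\Pi_t\rho$ is independent of $t$. These measures satisfy Definition \ref{defsss}.

\subsection{Representation by trajectories}

\begin{thm}
\label{thmrep}
For every stationary statistical solution $\mu$, there is a translation-invariant probability measure $\rho$ on $\Xcal$ with $\Pi_0\rho=\mu$.
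\end{thm}

\begin{proof}
Identify $V'$ with a Borel subset of $\RR^\NN$ through the coordinates $u_i$ in an orthonormal eigenbasis of $A$. Let $F_i$ be the $i$-th coordinate of $F$ on $V$, extended by zero. By (i), $F_i\in L^1(\mu)$. By (ii) and a cut-off, Theorem \ref{thmat} applies with $b_i=F_i$. Use it on $[-n,n]$ and extend the curves by constants. This gives measures $\rho_n$ on $\Ccal_\loc(\RR;\RR^\NN)$ with $\Pi_t\rho_n=\mu$ for all $t$.

For $-a\leq s<t\leq a$ and $R>0$, almost every curve satisfies
\begin{equation}
\label{tight}
|u_i(t)-u_i(s)|\leq R(t-s)+\int_{-a}^a\big(|F_i|\one_{\{|F_i|>R\}}\big)(u(r))\rd r.
\end{equation}
The mean of the last term is $2a\int_{\{|F_i|>R\}}|F_i|\rd\mu$, which tends to zero as $R\to\infty$. Hence each coordinate is tight, and so is the sequence $\{\rho_n\}$. Moreover, for $g$ bounded and continuous on $\RR^\NN$ and for $n\geq a$,
\begin{equation}
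\label{closed}
\int\min\Big\{1,\Big|u_i(t)-u_i(s)-\int_s^tg(u(r))\rd r\Big|\Big\}\rd\rho_n\leq(t-s)|F_i-g|_{L^1(\mu)}.
\end{equation}
Any limit point of $\{\rho_n\}$ has all its projections equal to $\mu$ and satisfies \eqref{closed}. Letting $g\to F_i$ in $L^1(\mu)$, we see that it is carried by integral curves of $(F_i)_i$ on $\RR$.

Let $\Mcal$ be the set of all probability measures on $\Ccal_\loc(\RR;\RR^\NN)$ which are carried by such integral curves and whose projections all equal $\mu$. We have shown that $\Mcal$ is not empty. It is convex, and it is compact because \eqref{tight} and \eqref{closed} hold for all its elements. The translations act on $\Mcal$ as commuting continuous affine maps. By the Markov-Kakutani theorem, they have a common fixed point $\rho$.

By (i) and Fubini's theorem, $\rho$-almost every curve belongs to $L^2_\loc(\RR;V)$. For such a curve, $F(u)\in L^1_\loc(\RR;V')$, and the equations for the coordinates show that $u\in\Xcal$.
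\end{proof}

\section{Comparison with strong solutions}
\label{seccomp}

The results of this section concern individual solutions.

\subsection{A substitute for weak-strong uniqueness}

Part (b) of the next proposition is the main point. It says that a solution cannot separate from a strong solution by a given amount without spending a definite amount of dissipation at the corresponding wavenumbers.

\begin{prop}
\label{propws}
There exists $\varepsilon_1\in(0,\varepsilon_0]$ with the following property. Let $u$ be a solution with finite dissipation on $[0,T]$ such that
\[ T^{1/2}(\|u(0)\|^2+G^{2/3})\leq\varepsilon_1. \]
Let $v$ be the strong solution with $v(0)=u(0)$, and set $w=u-v$ and $Y=\int_0^T|w|^2\rd t$. Then:
\begin{itemize}
\item[(a)] $\displaystyle Y\leq C\Big(\int_0^T\|w\|^2\rd t\Big)^3$;
\item[(b)] if $K\geq T^{-1/2}$ and $Y>K^{-3}$, then $\displaystyle K^{3/2}\int_0^T|Q_Ku|_{3/4}^2\rd t\geq c$;
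\item[(c)] $\displaystyle\int_0^T|w|_{L^{4/3}}\rd t\leq CT^{1/8}Y$.
\end{itemize}
\end{prop}

\begin{proof}
The function $w$ is absolutely continuous with values in $V'$, vanishes at $t=0$, and satisfies
\begin{equation}
\label{eqw}
w'+Aw=-B(w,w)-B(v,w)-B(w,v).
\end{equation}
We may therefore take the inner product of \eqref{eqw} with $w$ in $V'$. By \eqref{B1} and \eqref{B2},
\[ \frac12\frac{\rd}{\rd t}|w|_{-1}^2+|w|^2\leq C|w|_{3/4}^2|w|_{-1}+C\|v\|\,|w|\,|w|_{-1/2}. \]
Since $|w|_{-1/2}^2\leq|w|\,|w|_{-1}$, the last term is at most $\frac12|w|^2+C\|v\|^4|w|_{-1}^2$. By \eqref{strong1}, $\int_0^T\|v\|^4\rd t\leq C$. Put $M(t)=\sup_{[0,t]}|w|_{-1}$ and $Y(t)=\int_0^t|w|^2\rd r$. Gronwall's lemma gives
\[ M(t)^2+Y(t)\leq CM(t)\int_0^t|w|_{3/4}^2\rd r, \]
and hence
\begin{equation}
\label{basic}
Y(t)^{1/2}\leq C\int_0^t|w|_{3/4}^2\rd r,\qquad0\leq t\leq T.
\end{equation}
By interpolation and H\"older's inequality, the integral is at most $Y^{1/4}(\int_0^T\|w\|^2\rd t)^{3/4}$. Taking $t=T$, we obtain (a).

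For (b), let $0<\delta<1$. As $Y>K^{-3}$, there is a time $t$ with $Y(t)=\delta^2K^{-3}$. We insert in \eqref{basic} the inequality
\[ |w|_{3/4}^2\leq K^{3/2}|w|^2+2K^{-5/2}|Av|^2+2|Q_Ku|_{3/4}^2, \]
and note that $\int_0^T|Av|^2\rd t\leq C\varepsilon_1T^{-1/2}\leq C\varepsilon_1K$, by \eqref{strong1}. After multiplication by $K^{3/2}$, this gives
\[ \delta\leq C_1\Big(\delta^2+\varepsilon_1+K^{3/2}\int_0^T|Q_Ku|_{3/4}^2\rd t\Big), \]
with $C_1\geq1$ independent of $\delta$ and $\varepsilon_1$. Choose $\delta=1/(2C_1)$ and require $\varepsilon_1\leq\delta/(4C_1)$. Then (b) holds with $c=\delta/(4C_1)$.

For (c), apply Duhamel's formula to \eqref{eqw}, and use \eqref{S1}, \eqref{S2} and \eqref{strong1}. For almost every $t$,
\[ |w(t)|_{L^{4/3}}\leq C\int_0^t\frac{|w(r)|^2}{(t-r)^{7/8}}\rd r+C\varepsilon_1^{1/2}T^{-1/4}\int_0^t\frac{|w(r)|_{L^{4/3}}}{(t-r)^{3/4}}\rd r. \]
Integrating in $t$, we get
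\[ \int_0^T|w|_{L^{4/3}}\rd t\leq CT^{1/8}Y+C\varepsilon_1^{1/2}\int_0^T|w|_{L^{4/3}}\rd t. \]
The left-hand side is finite, and (c) follows for small $\varepsilon_1$.
\end{proof}

\subsection{Comparison at successive scales}

Let $u$ be a solution with finite dissipation on an interval containing $[-3\tau,\tau]$. Suppose that $s\in[-3\tau,-2\tau]$ and
\begin{equation}
\label{start}
\|u(s)\|^2+G^{2/3}\leq c_*\tau^{-1/2}.
\end{equation}
We call the strong solution $v$ on $[s,\tau]$ with $v(s)=u(s)$ a \emph{comparison solution at scale $\tau$}, and we call $\int_s^\tau|u-v|^2\rd t$ its \emph{error}. We fix the constant $c_*>0$ so that $2c_*\leq\varepsilon_1$, whence $v$ exists and Proposition \ref{propws} applies on $[s,\tau]$. In view of \eqref{strong1}, we may also take $c_*$ so small that
\begin{equation}
\label{restart}
\|v(t)\|^2+G^{2/3}\leq\varepsilon_0(2\tau)^{-1/2},\qquad s\leq t\leq\tau.
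\end{equation}
From now on, $\tau_n=4^{-n}$, for $n\in\ZZ$.

\begin{lem}
\label{lemscales}
Suppose that, for each $n\geq n_0$, $u$ has a comparison solution $v_n$ at scale $\tau_n$, with error $Y_n$. Then $v_n(0)\to u(0)$ in $V'$. Moreover, for $n\geq n_0$, $j\in\{0,1,2\}$ and $l\in\{0,1\}$, the difference $d_n=v_{n+1}-v_n$ satisfies
\begin{equation}
\label{increment}
|\partial_t^ld_n(0)|_j\leq C\tau_n^{-5/4-j/2-l}(Y_n+Y_{n+1}).
\end{equation}
\end{lem}

\begin{proof}
Let $s_n$ be the initial time of $v_n$. Integrating \eqref{strong2} with $j=0$ and $l=1$, we get $|v_n(0)-u(s_n)|\leq C\tau_n^{1/4}$. Since $u$ is continuous in $V'$, the first assertion follows.

Both $v_n$ and $v_{n+1}$ are defined on $I=[-2\tau_{n+1},-\tau_{n+1}]$, where $d_n=(u-v_n)-(u-v_{n+1})$. By Proposition \ref{propws}(c), there is a time $r\in I$ at which
\[ |d_n(r)|_{L^{4/3}}\leq C\tau_n^{-7/8}(Y_n+Y_{n+1}). \]
By \eqref{restart}, both $v_n(r)$ and $v_{n+1}(r)$ satisfy \eqref{small} with $T=|r|$. Since $|r|\geq\tau_n/4$, inequality \eqref{strong3} on $[r,0]$ gives \eqref{increment}.
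\end{proof}

For Leray-Hopf solutions, the set of singular times has dimension at most $1/2$ \cite{leray,scheffer}. Without the energy inequality we obtain the following bound.

\begin{cor}
\label{cordim}
Let $u$ be a solution with finite dissipation on an open interval. Then the sets $\{t;\ u(t)\notin V\}$ and $\{t;\ u(t)\notin D(A)\}$ have Hausdorff dimension at most $7/12$ and $3/4$, respectively.
\end{cor}

\begin{proof}
Let $j\in\{1,2\}$ and $(5+2j)/12<\alpha<1$. As $\|u\|^2$ is locally integrable, we have $\int_{t-h}^{t+h}\|u\|^2\rd r=o(h^\alpha)$ for all $t$ outside a set of zero $\alpha$-dimensional Hausdorff measure \cite[Section 2.4.3]{eg}. Translate such a time to $t=0$. For large $n$, there is $s_n\in[-3\tau_n,-2\tau_n]$ with $\|u(s_n)\|^2+G^{2/3}\leq\tau_n^{\alpha-1}$. Since $\alpha>1/2$, condition \eqref{start} holds for large $n$. By \eqref{strong1} and Proposition \ref{propws}(a), $Y_n\leq C\tau_n^{3\alpha}$. Thus \eqref{increment} gives $|d_n(0)|_j\leq C\tau_n^{3\alpha-5/4-j/2}$, which is summable. Therefore $u(0)\in V_j$.
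\end{proof}

\section{Local regularity of carriers}
\label{secreg}

Throughout this section, $\mu$ is an arbitrary stationary statistical solution, and $\rho$ is any translation-invariant probability measure on $\Xcal$ with $\Pi_0\rho=\mu$. Such a measure exists by Theorem \ref{thmrep}. The estimates are expressed in terms of the two tails
\[ p(\tau)=\mu\big(\|u\|^2+G^{2/3}>c_*\tau^{-1/2}\big),\qquad e(K)=K^{1/2}\int|Q_Ku|_{3/4}^2\rd\mu(u). \]
For $a,\lambda>0$, we have $\sum_{2^n<a}2^n\leq2a$ and $\sum_{4^k<\lambda}2^{k/2}\leq C\lambda^{1/4}$. We use the first inequality with $a=(\|u\|^2+G^{2/3})/c_*$, and the second for each eigenvalue $\lambda$ of $A$. Integration with respect to $\mu$ gives
\begin{equation}
\label{tails}
\sum_{n\in\ZZ}2^np(\tau_n)+\sum_{k\in\ZZ}e(2^k)\leq C(\Ecal+G^{2/3}).
\end{equation}

\subsection{Local regularity of the trajectories}

Let $u\in\Xcal$ and $\tau>0$. If \eqref{start} holds with $s=-2\tau$, let $v_\tau$ be the corresponding comparison solution and set
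\[ Y(\tau)=\int_{-2\tau}^{\tau}|u-v_\tau|^2\rd t. \]
Otherwise, set $Y(\tau)=\infty$. This is a measurable function of $u$, because strong solutions depend continuously on their initial values. We abbreviate $v_n=v_{\tau_n}$ and $Y_n=Y(\tau_n)$.

\begin{thm}
\label{thmtraj}
Let $\mu$ and $\rho$ be as above.
\begin{itemize}
\item[(a)] For all $\tau>0$ and $K\geq\tau^{-1/2}$,
\begin{equation}
\label{distribution}
\rho(Y(\tau)=\infty)=p(\tau),\qquad\rho(K^{-3}<Y(\tau)<\infty)\leq C\tau Ke(K).
\end{equation}
\item[(b)] For $\rho$-almost every $u$, there is $n_1$ such that
\begin{equation}
\label{summable}
\sum_{n\geq n_1}\tau_n^{-3}Y_n<\infty.
\end{equation}
In particular, the infimum of $\int_{-\tau}^\tau|u-v|^2\rd t$ over the strong solutions $v$ on $(-\tau,\tau)$ is $o(\tau^3)$, as $\tau\to0$.
\item[(c)] If $\rho$ is carried by $\Wcal$, then $Y(\tau)\in\{0,\infty\}$ almost surely, for each $\tau>0$, and
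\[ \rho(\Wcal\setminus\Wcal_{\reg,\tau}')\leq p(\tau)=o(\tau^{1/2}). \]
In particular, $\mu(\Acal_\reg')=1$.
\end{itemize}
\end{thm}

\begin{proof}
The first relation in \eqref{distribution} holds because $\Pi_{-2\tau}\rho=\mu$. By Proposition \ref{propws}(b), Chebyshev's inequality and Fubini's theorem,
\[ \rho(K^{-3}<Y(\tau)<\infty)\leq CK^{3/2}\int_{-2\tau}^\tau\int|Q_Ku(t)|_{3/4}^2\rd\rho(u)\rd t=3C\tau Ke(K). \]
This proves (a).

For $0<\theta\leq1$ and $0\leq x<\infty$, we have
\begin{equation}
\label{layer}
\min\{1,x\}^\theta\leq8\sum_{i\geq0}8^{-\theta i}\one_{\{x>8^{-i}\}}.
\end{equation}
Let $n\geq0$. We use \eqref{layer} with $\theta=1$ and $x=\tau_n^{-3}Y_n=8^{2n}Y_n$, and then \eqref{distribution} with $K=2^{2n+i}$. This gives
\[ \int\min\{1,\tau_n^{-3}Y_n\}\rd\rho\leq p(\tau_n)+C\sum_{i\geq0}4^{-i}e(2^{2n+i}). \]
By \eqref{tails}, the right-hand side is summable over $n\geq0$. Hence $\sum_{n\geq0}\min\{1,\tau_n^{-3}Y_n\}$ is finite almost surely, which implies \eqref{summable}. For $\tau_{n+1}<\tau\leq\tau_n$, we restrict $v_n$ to $(-\tau,\tau)$ and obtain the last assertion of (b).

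If $\rho$ is carried by $\Wcal$, then almost every trajectory satisfies \eqref{energy} for almost every $s$. By Fubini's theorem and the invariance of $\rho$, the fixed time $s=-2\tau$ is admissible almost surely. Weak-strong uniqueness then gives $u=v_\tau$ on $[-2\tau,\tau]$, whenever $v_\tau$ is defined. Finally, $p(\tau)=o(\tau^{1/2})$ by \eqref{tails} and the monotonicity of $p$.
\end{proof}

\begin{rmk}
Part (c) contains \cite[Theorems 6.1 and 6.2]{frt} and sharpens the rate in \cite[Theorem 6.3]{frt}. This part is elementary: the first sum in \eqref{tails} is a stationary form of Leray's bound on the lengths of the intervals of regularity. The substance of the theorem is in (a) and (b).

To put the order $\tau^3$ in perspective, note that a strong solution $v$ with $v'(0)\neq0$ has $\int_{-\tau}^\tau|v(t)-v(0)|^2\rd t\sim\frac23|v'(0)|^2\tau^3$. The error in (b) is thus negligible in comparison with the motion of a regular trajectory.
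\end{rmk}

\subsection{Regularity in the phase space}

\begin{thm}
\label{thmphase}
Let $\mu$ be any stationary statistical solution. Then $\mu$-almost every $u_0$ satisfies
\begin{equation}
\label{carrier}
u_0\in D(A),\qquad F(u_0)\in D(A^{3/4})\cap\Ccal(\overline\Omega)^3,
\end{equation}
and, as $\tau\to0$,
\begin{equation}
\label{distance}
\inf_{v_0\in\Rcal_\tau}|u_0-v_0|_j=o(\tau^{7/4-j/2}),\qquad j=0,1,2.
\end{equation}
Moreover, for every $0\leq s<3/2$,
\begin{equation}
\label{moments}
\begin{split}
\int\Big(|Au|^{2/3}+|u|_{L^\infty}+|F(u)|_s^{2/(2s+3)}\Big)\rd\mu(u)&\leq C_s(\Ecal+G^{2/3})\\
&\leq C_s(G^2+G^{2/3}).
\end{split}
\end{equation}
\end{thm}

\begin{proof}
We first construct an integrable wavenumber beyond which the errors $Y_n$ are small. Fix $s$, choose $\gamma$ with $s+3/2<\gamma<3$, and define on $\Xcal$
\[ \kappa=\sum_{n\in\ZZ}2^n\min\{1,8^nY_n\}^{1/\gamma}. \]
Since $G>0$, we have $Y_n=\infty$ for $n$ sufficiently negative, so that $\kappa>0$. We use \eqref{layer} with $\theta=1/\gamma$, and \eqref{distribution} with $K=2^{n+i}$, to find that
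\[ \int2^n\min\{1,8^nY_n\}^{1/\gamma}\rd\rho\leq2^np(\tau_n)+C\sum_{i\geq0}2^{(1-3/\gamma)i}e(2^{n+i}). \]
As $\gamma<3$, summing over $n$ and using \eqref{tails} gives
\begin{equation}
\label{meankappa}
\int\kappa\rd\rho\leq C_s(\Ecal+G^{2/3}).
\end{equation}

Fix a trajectory $u$ with $\kappa<\infty$, and let $n_0$ be the least integer such that $2^{n_0}>\kappa$. For $n\geq n_0$, the definition of $\kappa$ gives $\min\{1,8^nY_n\}\leq(2^{-n}\kappa)^\gamma<1$. Thus $v_n$ is defined and $8^nY_n\leq(2^{-n}\kappa)^\gamma$. By \eqref{increment}, and by interpolation between $j=0$ and $j=2$,
\[ |Ad_n(0)|\leq C2^{3n/2}(2^{-n}\kappa)^\gamma,\qquad|d_n'(0)|_s\leq C2^{(s+3/2)n}(2^{-n}\kappa)^\gamma. \]
In the same way, \eqref{strong2} gives
\[ |Av_{n_0}(0)|\leq C2^{3n_0/2},\qquad|v_{n_0}'(0)|_s\leq C2^{(s+3/2)n_0}. \]
Because $\gamma>s+3/2$, the increments are summable. By Lemma \ref{lemscales}, $v_n(0)\to u(0)$ in $D(A)$. Hence $v_n'(0)=F(v_n(0))\to F(u(0))$ in $H$, and the convergence takes place in $V_s$ as well. Since $\kappa<2^{n_0}\leq2\kappa$, we conclude that
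\[ |Au(0)|\leq C_s\kappa^{3/2},\qquad|F(u(0))|_s\leq C_s\kappa^{s+3/2}. \]
By \eqref{agmon} and Young's inequality, $|u|_{L^\infty}\leq C(\|u\|^2+|Au|^{2/3})$. Now \eqref{moments} follows from \eqref{meankappa}, \eqref{meanenstrophy} and $\Pi_0\rho=\mu$.

To reach the end point $s=3/2$, we use Theorem \ref{thmtraj}(b). For almost every $u$, the numbers $\eta_n=\tau_n^{-3}(Y_n+Y_{n+1})$ are summable from some index on. By \eqref{increment},
\[ |d_n(0)|_j\leq C\tau_n^{7/4-j/2}\eta_n,\quad\|d_n'(0)\|\leq C\tau_n^{1/4}\eta_n,\quad|Ad_n'(0)|\leq C\tau_n^{-1/4}\eta_n. \]
The last two bounds, together with interpolation and \eqref{agmon}, yield
\[ |d_n'(0)|_{3/2}+|d_n'(0)|_{L^\infty}\leq C\eta_n. \]
Thus the fields $v_n'(0)\in D(A)\subset\Ccal(\overline\Omega)^3$ converge to $F(u(0))$ both in $V_{3/2}=D(A^{3/4})$ and uniformly. The first bound gives
\[ |u(0)-v_n(0)|_j\leq C\tau_n^{7/4-j/2}\sum_{k\geq n}\eta_k=o(\tau_n^{7/4-j/2}), \]
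and $v_n(0)\in\Rcal_\tau$ for $\tau\leq\tau_n$. Therefore $u(0)$ satisfies \eqref{carrier} and \eqref{distance} for $\rho$-almost every $u$. These are Borel conditions on $u(0)$, so they hold $\mu$-almost everywhere.
\end{proof}

\begin{cor}
If $f\in H\cap H^{3/2}(\Omega)^3$, then every stationary statistical solution is carried by $H^{7/2}(\Omega)^3$.
\end{cor}

\begin{proof}
For $u$ as in \eqref{carrier}, we have $Au=f-F(u)-B(u,u)$, with $f-F(u)\in H^{3/2}$. Since $u\in H^2$, we have $B(u,u)\in H^1$, and regularity for the Stokes problem gives $u\in H^3$. Then $B(u,u)\in H^2$, and so $u\in H^{7/2}$.
\end{proof}

\begin{rmk}
In the no-slip case, \eqref{carrier} implies that $F(u_0)$ vanishes on $\partial\Omega$. This is the nonlocal compatibility condition studied in \cite{temam82}. It holds at interior times of a strong solution, but it is not a consequence of the smoothness of $u_0$.
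\end{rmk}

\begin{rmk}
Condition (iii) of Definition \ref{defsss} was used only to obtain \eqref{meanenstrophy}. Apart from the last inequality in \eqref{moments}, Theorems \ref{thmrep}, \ref{thmtraj} and \ref{thmphase} hold for every probability measure satisfying (i) and (ii). These are the weak stationary statistical solutions of \cite{rosatemam} with finite mean enstrophy.
\end{rmk}

\section{Accretive measures}
\label{secaccr}

For $E\subset H$ and $t\geq0$, let $\Sigma_tE$ be the set of values $u(t)$ of the Leray-Hopf solutions on $[0,\infty)$ with $u(0)\in E$. This set is universally measurable when $E$ is Borel \cite[Section 2]{frt}. A Borel probability measure $\mu$ on $H$ is \emph{accretive} if
\begin{equation}
\label{accretion}
\mu(\Sigma_tE)\geq\mu(E),\qquad\text{for all Borel sets }E\subset H,
\end{equation}
for every $t\geq0$. It is shown in \cite{frt} that Vishik-Fursikov stationary statistical solutions are accretive, and that accretive measures are recurrent and carried by $B_H(G)$. We now prove that accretion alone implies the Vishik-Fursikov property. No moment condition and no Liouville equation are assumed.

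\begin{thm}
\label{thmaccr}
For a Borel probability measure $\mu$ on $H$, the following are equivalent:
\begin{itemize}
\item[(a)] $\mu$ is a Vishik-Fursikov stationary statistical solution;
\item[(b)] $\mu$ is accretive;
\item[(c)] \eqref{accretion} holds along a sequence of positive times $t=h_k\to0$.
\end{itemize}
\end{thm}

\begin{proof}
That (a) implies (b) is \cite[Corollary 7.2]{frt}, and (b) clearly implies (c). Assume (c), and let $h$ be one of the times $h_k$.

For $R>G$, inequality \eqref{decay} gives $\Sigma_hB_H(R)\subset B_H(R')$, where $R'^2=G^2+(R^2-G^2)e^{-h}$. Hence $\mu(B_H(R'))\geq\mu(B_H(R))$. Iterating, we obtain $\mu(B_H(G))\geq\mu(B_H(R))$. Letting $R\to\infty$, we see that $\mu$ is carried by $B_H(G)$.

Next, we construct a measure on $\Ucal$ whose projections at times $0$ and $h$ both equal $\mu$. The energy inequality from the initial time may be lost under weak convergence, so we use two topologies. Let $X_1$ and $X_2$ be the ball $B_H(G)$ with the strong and the weak topology, respectively. Both are Polish spaces, and they have the same Borel sets. We claim that
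\[ \Kcal=\{(u(0),u);\ u\in\Ucal\} \]
is closed in $X_1\times\Ucal^\sharp$. Indeed, suppose that $u_n\in\Ucal$, $u_n\to u$ in $\Ucal^\sharp$ and $u_n(0)\to u(0)$ strongly. Passing to the limit in \eqref{decay}, we get $|u(t)|^2\leq|u(0)|^2+G^2t$. Together with weak continuity, this shows that $u$ is strongly continuous at $t=0$. Hence $u\in\Ucal$, as claimed.

Since $\Ucal^\sharp$ is compact, the image $\Gamma$ of $\Kcal$ under the map $(u_0,u)\mapsto(u_0,u(h))$ is closed in $X_1\times X_2$. By \eqref{decay}, solutions starting in $B_H(G)$ remain there. Thus, for $O\subset X_1$, the set of points related by $\Gamma$ to some point of $O$ is exactly $\Sigma_hO$. By \eqref{accretion} and Theorem \ref{thmstrassen}, $\Gamma$ carries a probability measure with both marginals equal to $\mu$. The continuous surjection $\Kcal\to\Gamma$ has a universally measurable right inverse, by the Jankov-von Neumann theorem \cite[Theorem 18.1]{kechris}. Lifting the measure, we obtain a Borel probability measure $\pi$ on $\Ucal$ with
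\[ \Pi_0\pi=\Pi_h\pi=\mu. \]

Disintegrate $\pi=\int\pi_x\rd\mu(x)$ with respect to $\Pi_0$. Consider the Markov chain $(u^i)_{i\geq0}$ in $\Ucal$ in which $u^0$ has law $\pi$ and, given $u^i$, the next element has law $\pi_{u^i(h)}$. The chain is stationary because $\Pi_h\pi=\mu$, and $u^{i+1}(0)=u^i(h)$ almost surely. Define
\[ u(t)=u^i(t-ih),\qquad ih\leq t\leq(i+1)h. \]
By the pasting property, $u\in\Ucal$ almost surely. Its law $\rho_h$ satisfies $\sigma_h\rho_h=\rho_h$ and $\Pi_0\rho_h=\mu$.

Since $\Ucal^\sharp$ is compact and metrizable, we may assume that $\rho_{h_k}$ converges weakly to a probability measure $\rho$ on $\Ucal^\sharp$. The map $\Pi_0:\Ucal^\sharp\to X_2$ is continuous, so $\Pi_0\rho=\mu$. Given $t\geq0$, choose nonnegative integer multiples $t_k$ of $h_k$ with $t_k\to t$. For $\varphi\in\Ccal(\Ucal^\sharp)$, we have $\varphi\circ\sigma_{t_k}\to\varphi\circ\sigma_t$ uniformly. Therefore
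\[ \int\varphi\circ\sigma_t\rd\rho=\lim_k\int\varphi\circ\sigma_{t_k}\rd\rho_{h_k}=\lim_k\int\varphi\rd\rho_{h_k}=\int\varphi\rd\rho. \]
Thus $\rho$ is invariant, and (a) holds.
\end{proof}

Combining Theorem \ref{thmaccr} with Theorem \ref{thmtraj}(c) and with \cite[Theorem 8.2]{frt}, we obtain the following result. Its last assertion strengthens \cite[Theorem 8.1]{frt}, in which the returning solution may depend on the time of return.

\begin{cor}
Every accretive measure $\mu$ is a stationary statistical solution, and $\mu(\Acal_\reg')=1$. Moreover, given a Borel set $E\subset H$, for $\mu$-almost every $u_0\in E$ there is a single solution $u\in\Wcal$ with $u(0)=u_0$ which returns to $E$ at arbitrarily large times.
\end{cor}

\begin{rmk}
By Theorem \ref{thmaccr}, exact local regularity for all stationary statistical solutions would follow if they were known to satisfy \eqref{accretion}. Our estimates do not give this. They show that the distance in \eqref{distance} tends to zero at a definite rate, not that it vanishes for small $\tau$. We do not know whether the exponents in \eqref{summable} and \eqref{distance} can be increased.
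\end{rmk}

\end{document}
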